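# Which JB\*-triples admit discontinuous derivations?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all pairs $(E,X)$, with $E$ a real or complex JB\*-triple and $X$ a Banach triple $E$-module, for which a discontinuous derivation $E\to X$ exists. This happens exactly when $X$ contains one of an explicit list of finite-dimensional modules. Consequently, all module-valued derivations on $E$ are continuous if and only if $E$ has no infinite-dimensional reflexive quotient triple. Both statements follow from a structure theorem that applies to every derivation. For JB-algebras, the only obstruction is an infinite-dimensional spin factor quotient.

## 1. Introduction

### Previous results

Ringrose [R] proved that derivations from a C\*-algebra into a Banach bimodule are continuous. Derivations of a JB\*-triple into itself are continuous, by Barton and Friedman [BF] in the complex case and by [HMPR] in the real case. Hejazian and Niknam [HN] gave a continuity criterion for module-valued Jordan derivations on JB\*-algebras, and found discontinuous ones on infinite-dimensional spin factors.

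The strongest general result we know is due to Peralta and Russo [PR]. For a derivation $\delta:E\to X$ into a Banach triple module, let
$$S=\{x\in X:\ \delta(a_n)\to x\text{ for some sequence }a_n\to0\}$$
be its *separating space*, and put $\operatorname{Ann}S=\{a\in E:\{a,S,a\}=0\}$. Their main theorem says that, for a complex JB\*-triple $E$,

> **(PR)** $\delta$ is continuous if and only if $\operatorname{Ann}S$ is a linear subspace and $\{\operatorname{Ann}S,\operatorname{Ann}S,S\}=0$.

They also state this for reduced real triples. They deduce continuity when $X=E$, when $X=E^*$, and, using a theorem of Cuntz, when $E$ is a C\*-algebra. Garcés and Peralta [GP] extended the results for $E$ and $E^*$ to generalized derivations.

Criterion (PR) involves the separating space of the given derivation. It does not say which triples or modules admit discontinuous derivations, nor how large the discontinuity can be. We answer these questions for all real and complex JB\*-triples.

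### Thin factors and point modules

We call the infinite-dimensional real or complex Cartan factors of finite rank *thin factors*. They are listed below. To each we attach one or two finite-dimensional *point modules* $V$.

**Type I.** Let $\mathbb K\in\{\mathbb R,\mathbb C,\mathbb H\}$, let $1\le n<\infty$, and let $H$ be an infinite-dimensional right Hilbert space over $\mathbb K$. Put $F=B(\mathbb K^n,H)$, with $\{a,b,c\}=\frac12(ab^*c+cb^*a)$. The point module is $V=B(\mathbb K^n,\mathbb K)$, with
$$\{a,b,v\}=\tfrac12\,vb^*a,\qquad \{a,v,b\}=0 .$$

**Type S.** Let $F$ be an infinite-dimensional Hilbert space with
$$\{a,b,c\}=\langle a,b\rangle c+\langle c,b\rangle a-\langle a,\bar c\rangle\bar b .$$
There are two cases.

- $F$ is complex and $a\mapsto\bar a$ is a conjugation. Take $V=\mathbb C$ with its usual conjugation.
- $F=H_+\oplus H_-$ is an orthogonal sum of real Hilbert spaces, and $\bar a=\pm a$ on $H_\pm$. For each sign $\varepsilon$ with $\dim H_\varepsilon=\infty$, take $V=\mathbb R$ with $\bar v=\varepsilon v$.

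In both cases
$$\{a,b,v\}=\langle a,b\rangle v,\qquad \{a,v,b\}=-\langle a,\bar b\rangle\bar v .$$

A *point module of $E$* is a point module of a thin factor $F$, regarded as an $E$-module through a continuous surjective triple homomorphism $E\to F$. A *quotient* always means a quotient by a closed triple ideal.

### New results

Let $E$ be a real or complex JB\*-triple.

**Theorem A.** *Let $\delta:E\to X$ be a derivation into a Banach triple module, with separating space $S$. Put*
$$J=\{a\in E:\ \{a,E,S\}=\{E,a,S\}=\{a,S,E\}=0\}.\tag{1}$$

*(a) $J$ is the largest closed ideal of $E$ on which $\delta$ is continuous.*

*(b) $E/J\cong F_1\oplus\dots\oplus F_m$, where $0\le m<\infty$ and each $F_k$ is a thin factor.*

*(c) $S$ is an algebraic direct sum of copies of point modules of $F_1,\dots,F_m$.*

**Theorem B.** *(a) Given a Banach triple $E$-module $X$, there is a discontinuous derivation $E\to X$ if and only if $X$ has a submodule isomorphic to a point module of $E$.*

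*(b) The following are equivalent:*

1. *Every derivation from $E$ into a Banach triple module is continuous.*
2. *No quotient of $E$ is a thin factor.*
3. *Every reflexive quotient of $E$ is finite-dimensional.*

Section 6 gives several consequences. The linearity condition in (PR) is redundant for complex triples, and we identify exactly the real triples for which (PR) holds. We also solve the corresponding problems for Jordan derivations on JB-algebras and for additive derivations, and obtain a continuity theorem for homomorphisms.

Separating spaces and gliding humps are classical tools [BC, S]. From [PR] we take the reduction to singly generated subtriples and the cube-root argument in Lemma 7. The point modules of type S generalize the example in [HN].

There are two new steps. The first is a Bergman operator argument showing, with no hypothesis on $S$, that $E/J$ is reflexive (Proposition 6). The second identifies $S$ as a module over the multiplication algebra of $E/J$ modulo finite-rank operators.

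## 2. Conventions and quoted facts

A real JB\*-triple is a closed real subtriple of a complex one. We regard complex triples as real triples, and "linear" means real-linear unless stated otherwise. The triple product is symmetric in the outer variables and satisfies
$$\{a,b,\{x,y,z\}\}=\{\{a,b,x\},y,z\}-\{x,\{b,a,y\},z\}+\{x,y,\{a,b,z\}\}.\tag{2}$$
We write
$$L(a,b)x=\{a,b,x\},\quad Q(a,b)x=\{a,x,b\},\quad Q(a)=Q(a,a),\quad a^3=\{a,a,a\}.$$
The Bergman operator of $a$ is
$$B(a)=1-2L(a,a)+Q(a)^2 .$$

A *triple $E$-module* is a real vector space $X$ together with an extension of the product of $E$ to a real Jordan triple product on $E\oplus X$. Products with one entry in $X$ must lie in $X$, and products with two entries in $X$ must vanish. A Banach space $X$ is a *Banach triple module* if these products are jointly continuous. A *derivation* is a linear map $\delta:E\to X$ with
$$\delta\{a,b,c\}=\{\delta a,b,c\}+\{a,\delta b,c\}+\{a,b,\delta c\}.$$

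We use the following known facts.

**(F1)** [K1, IKR, D] Closed subtriples and quotients of real JB\*-triples are real JB\*-triples. The complexification of a real JB\*-triple and the bidual of a complex one are complex JB\*-triples. The closed real subtriple $E_a$ generated by $a$ is isometrically isomorphic to $C_0(\Lambda,\mathbb R)$ with the pointwise product, for a locally compact set $\Lambda\subset(0,\infty)$. In particular, each $a$ equals $c^3$ for some $c\in E_a$ with $\|c\|^3=\|a\|$.

**(F2)** (Joint Peirce decomposition [L, §5].) Let $e_1,\dots,e_r$ be orthogonal tripotents in a Jordan triple $W$. There is a decomposition $W=\bigoplus_{0\le i\le j\le r}W_{ij}$ with the following property. If $f=\sum_{i=1}^r\lambda_ie_i$ with $\lambda_i$ real, and $\lambda_0=0$, then on $W_{ij}$
$$L(f,f)=\tfrac12(\lambda_i^2+\lambda_j^2),\qquad Q(f)^2=\lambda_i^2\lambda_j^2,$$
and $Q(f)$ vanishes on $W_{ij}$ if $\lambda_i\lambda_j=0$.

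**(F3)** ([BLPR, §3], with the classification in [K2].) A real JB\*-triple is reflexive if and only if all its singly generated subtriples are finite-dimensional. In that case it is a finite direct sum of closed ideals, each finite-dimensional or isomorphic to a thin factor. For a complex triple, the summands can be taken to be complex Cartan factors. Thin factors are reflexive and have no nontrivial closed ideals.

**Complex scalars.** For complex $E$, the paper [PR] uses complex modules and conjugate-linear derivations. These are modules and derivations in our sense. Conversely, every real derivation into such a module is a derivation in the sense of [PR].

To see this, conjugate the scalar multiplication of $X$, so that $E\oplus X$ becomes a complex Jordan triple. We must show that a real derivation $\delta$ is now complex-linear. The map $\delta'(a)=\delta(ia)-i\delta(a)$ is conjugate-linear and satisfies $\delta'\{a,b,c\}=\{a,b,\delta'c\}$. The left side is conjugate-linear in $a$ and the right side is complex-linear in $a$, so both vanish. Every element is a cube, so $\delta'=0$.

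## 3. Point modules

**Lemma 1.** *Let $F$ be a thin factor.*

*(a) Each point module $V$ of $F$ is a simple Banach triple module, and there is a discontinuous derivation $F\to V$.*

*(b) Given $a_1,\dots,a_r\in F$, there is a finite-dimensional subspace $N\subset F$ with the following property. For each $c\notin N$, there is a derivation $d$ from $F$ into one of its point modules with $d(a_1)=\dots=d(a_r)=0$ and $d(c)\neq0$.*

*Proof.* Call the following maps $d:F\to V$ *admissible*; no continuity is required.

- In type I, the maps $d(a)=f\circ a$, where $f:H\to\mathbb K$ is $\mathbb K$-linear.
- In type S, the functionals that are linear over the scalar field of $F$ and satisfy $d(\bar a)=\overline{d(a)}$.

In the complex case of type S, these are the complexifications of real functionals on $\{a:\bar a=a\}$. In the real case, they are the functionals vanishing on $H_{-\varepsilon}$.

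Admissible maps satisfy the derivation identity. Indeed, in type I,
$$d\{a,b,c\}=\tfrac12d(a)b^*c+\tfrac12d(c)b^*a,$$
and in type S,
$$d\{a,b,c\}=\langle a,b\rangle d(c)+\langle c,b\rangle d(a)-\langle a,\bar c\rangle\overline{d(b)} .$$

(a) Start from a discontinuous functional on $H$, on $\{a:\bar a=a\}$, or on $H_\varepsilon$, respectively. The resulting admissible map $d$ is surjective and has dense kernel. Hence it is discontinuous and its graph is dense in $F\oplus V$.

By the derivation identity, the graph is closed under the product of $F\oplus V$ and is isomorphic to $F$. Thus (2) holds on the graph, and by continuity on all of $F\oplus V$. So $V$ is a Banach triple module.

In type I, the operators $L(a,b)$ give all right multiplications by $M_n(\mathbb K)$ on $V$. In type S they give all scalars. Hence $V$ is simple.

(b) In type I, let $N$ consist of the operators whose range lies in $\sum_j\operatorname{ran}a_j$. In type S, let $N$ be the span, over the scalar field of $F$, of all $a_j$ and $\bar a_j$. In the real case, add to $N$ whichever of $H_\pm$ is finite-dimensional, if either is.

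In each case, linear algebra shows that every $c\notin N$ is detected by an admissible map vanishing on $N$. ∎

## 4. The annihilator of the separating space

In this section $X$ is a Banach space and a triple $E$-module. We assume only that each operator $L(a,b)$ and $Q(a,b)$ is bounded on $X$.

Let $\mathcal A$ be the free unital associative real algebra on the symbols $L(a,b)$ and $Q(a,b)$, for $a,b\in E$. It acts on $E$, on its quotients, and on every triple $E$-module. Triple submodules are the same as $\mathcal A$-submodules.

For an additive map $\delta:E\to X$, put
$$\mathcal A_\delta=\{T\in\mathcal A:\ \delta T-T\delta:E\to X\text{ is continuous}\}.$$
This is a unital subring of $\mathcal A$. Call $\delta$ *intertwining* if $\mathcal A_\delta$ contains every $L(a,b)$ and $Q(a,b)$. If $\delta$ is also linear, then $\mathcal A_\delta=\mathcal A$.

Derivations into Banach triple modules are intertwining. For example,
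$$\bigl(\delta L(a,b)-L(a,b)\delta\bigr)c=\{\delta a,b,c\}+\{a,\delta b,c\}.$$

Fix an additive intertwining map $\delta$. Let $S$ be its separating space, and define $J$ by (1).

**Lemma 2.** *$S$ is a closed submodule of $X$. For a bounded operator $R$ on $X$, we have $RS=0$ if and only if $R\delta$ is continuous. Hence, for $T\in\mathcal A_\delta$,*
$$TS=0\iff\delta T\text{ is continuous}.\tag{3}$$
*In particular, two elements of $\mathcal A_\delta$ that agree on $E$ agree on $S$.*

*Proof.* The closure $G$ of the graph of $\delta$ is a closed $\mathbb Q$-subspace of $E\oplus X$, hence a real subspace. We have $(a,x)\in G$ if and only if $x-\delta a\in S$. So $S$ is a closed real subspace, and the induced map $E\to X/S$ is linear with closed graph. That map is therefore continuous.

It follows that $RS=0$ implies continuity of $R\delta$. The converse is immediate, and (3) follows from the definition of $\mathcal A_\delta$.

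Finally, let $a_n\to0$, $\delta a_n\to s$ and $T\in\mathcal A_\delta$. Then $Ta_n\to0$ and $\delta Ta_n\to Ts$, so $TS\subset S$. ∎

**Lemma 3.** *(a) $\{E,E,J\}\subset J$, and the closure $\bar J$ is an ideal of $E$.*

*(b) If $L(c,c)S=Q(c)S=0$, then $c^3\in J$.*

*Proof.* (a) Clearly $J$ is a linear subspace. Let $a\in J$, $u,v,z\in E$, $s\in S$, and put $a'=\{u,v,a\}$. Use (2) to expand
$$L(u,v)\{a,z,s\},\qquad L(u,v)\{a,s,z\},\qquad L(v,u)\{z,a,s\}.$$
Since $S$ is a submodule, every term not containing $a'$ vanishes. Therefore $\{a',z,s\}=\{a',s,z\}=\{z,a',s\}=0$, that is, $a'\in J$.

It follows that $\{E,E,\bar J\}\subset\bar J$. In particular $\bar J$ is a closed subtriple, so each of its elements is $c^3$ for some $c\in\bar J$. By (2),
$$\{u,c^3,v\}=\{\{c,c,u\},c,v\}+\{u,c,\{c,c,v\}\}-\{c,c,\{u,c,v\}\}.$$
Each term on the right has an outer entry in $\bar J$, and so lies in $\bar J$.

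(b) For $z\in E$, the following identities hold on $X$:
$$\begin{aligned}
L(c^3,z)&=2L(c,c)L(c,z)-Q(c)Q(c,z),\\
Q(c^3,z)&=2L(c,c)Q(c,z)-Q(c)L(c,z),\\
L(z,c^3)&=2L(z,c)L(c,c)-Q(z,c)Q(c).
\end{aligned}$$
Evaluated at $w\in X$, the first two are the instances $(w,z,c,c,c)$ and $(z,w,c,c,c)$ of (2). The third is obtained by adding the instances $(c,c,z,c,w)$ and $(w,c,z,c,c)$. All three right-hand sides vanish on $S$. ∎

The next lemma is a form of the classical gliding hump argument.

**Lemma 4.** *Let $U_n,T_n\in\mathcal A_\delta$ satisfy $U_nT_m=0$ on $E$ whenever $m>n$. Then $U_nT_nS=0$ for all but finitely many $n$.*

*Proof.* Suppose not. By (3), after passing to a subsequence, every $\delta U_nT_n$ is discontinuous. Being additive, each of these maps is unbounded on every ball about $0$.

Since $\delta U_n-U_n\delta$ is a bounded linear map, there are constants $C_n>0$ with
$$\|\delta U_ny\|\le C_n(\|y\|+\|\delta y\|)\qquad(y\in E).$$
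Choose $x_n\in E$ inductively so that $\|T_nx_n\|\le2^{-n}$ and
$$\|\delta U_nT_nx_n\|\ge nC_n+\Big\|\delta U_n\sum_{m<n}T_mx_m\Big\| .$$
Put $y=\sum_mT_mx_m$. Then $U_ny=\sum_{m\le n}U_nT_mx_m$, so $\|\delta U_ny\|\ge nC_n$. This gives $n\le\|y\|+\|\delta y\|$ for every $n$, a contradiction. ∎

**Lemma 5.** *Let $f,g,h\in E_a=C_0(\Lambda,\mathbb R)$ take values in $[0,1]$. The following hold on $E$.*

*(i) $B(f)$ and $B(g)$ commute.*

*(ii) If $fg=f$, then $L(f,f)B(g)=Q(f)B(g)=0$, and hence $(1-B(f))B(g)=0$.*

*(iii) If $fg=gh=fh=0$, then $(1-B(f))(1-B(g))(1-B(h))=0$.*

*Proof.* Work in the bidual $W$ of the complexification of $E$. It contains $C_0(\Lambda,\mathbb C)^{**}$, and hence the bounded Borel functions on $\Lambda$, as a subtriple.

Replace $f$ by $\lfloor kf\rfloor/k$, and likewise $g$ and $h$. This preserves the hypotheses, and the new functions converge uniformly to the old ones as $k\to\infty$. So it suffices to treat simple functions.

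Write the three functions as combinations of the indicators $e_1,\dots,e_r$ of one Borel partition. These indicators are orthogonal tripotents. By (F2), if $f=\sum\lambda_ie_i$, then $B(f)$ acts on $W_{ij}$ as the scalar
$$(1-\lambda_i^2)(1-\lambda_j^2).$$
This proves (i).

For (ii), suppose $B(g)$ is nonzero on $W_{ij}$. Then neither of the corresponding coefficients of $g$ is $1$. Hence $\lambda_i=\lambda_j=0$, and $L(f,f)$ and $Q(f)$ vanish on $W_{ij}$.

For (iii), given $i$ and $j$, at least one of $f,g,h$ has zero coefficients at both indices. The corresponding factor vanishes on $W_{ij}$. ∎

**Proposition 6.** *The triple $E/\bar J$ is reflexive.*

*Proof.* Fix $a\in E$ and identify $E_a$ with $C_0(\Lambda,\mathbb R)$. The closed triple ideal $E_a\cap\bar J$ is an algebra ideal, because every function in $C_0(\Lambda,\mathbb R)$ is a product of two others. So it consists of the functions vanishing on some closed set $Z\subset\Lambda$.

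If $Z$ is finite, the image of $a$ generates a finite-dimensional subtriple of $E/\bar J$. By (F3), it suffices to show that $Z$ is always finite.

Suppose $Z$ is infinite. Choose pairwise disjoint open sets $O_n\subset\Lambda$ and points $t_n\in O_n\cap Z$. Choose continuous functions $c_n,f_n,g_n:\Lambda\to[0,1]$, compactly supported in $O_n$, with
$$c_n(t_n)=1,\qquad c_nf_n=c_n,\qquad f_ng_n=f_n .$$
Define elements of $\mathcal A_\delta$ by
$$B_n=B(g_n),\qquad M_n=1-B(f_n),\qquad R_{kn}=(1-B_k)M_n\quad(k<n).$$
They commute on $E$ by Lemma 5(i), and hence on $S$ by Lemma 2.

*Step 1.* Two distinct pairs $k<n$ and $k'<n'$ involve at least three distinct indices. By Lemma 5(iii), $R_{kn}R_{k'n'}=0$ on $E$.

Enumerate the pairs and apply Lemma 4, taking both sequences to be the $R_{kn}$. We obtain $R_{kn}^2S=0$ for all but finitely many pairs. After discarding finitely many indices and renumbering, we have
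$$R_{kn}^2S=0\qquad\text{for all }k<n.\tag{4}$$

*Step 2.* By Lemma 5(ii), $M_nB_n=0$ on $E$. So Lemma 4 applies to $U_n=M_n$ and $T_n=B_1\cdots B_{n-1}$. Fix $n$ such that
$$M_nB_1\cdots B_{n-1}S=0.\tag{5}$$

*Step 3.* Multiply the telescoping identity
$$1=B_1\cdots B_{n-1}+\sum_{k<n}(1-B_k)B_1\cdots B_{k-1}$$
by $M_n$ and use (5). On $S$ this gives
$$M_n=\sum_{k<n}R_{kn}B_1\cdots B_{k-1}.$$
By (4), the right side is a finite sum of commuting square-zero operators on $S$. Hence $M_n|_S$ is nilpotent, and $B(f_n)=1-M_n$ maps $S$ onto $S$.

By Lemma 5(ii), $L(c_n,c_n)B(f_n)$ and $Q(c_n)B(f_n)$ vanish on $E$, hence on $S$. Therefore $L(c_n,c_n)S=Q(c_n)S=0$, and Lemma 3(b) gives $c_n^3\in J$. This is impossible, since $c_n^3(t_n)=1$ and $t_n\in Z$. ∎

**Lemma 7.** *If $X$ is a Banach triple module, then $J$ is the largest closed ideal on which $\delta$ is continuous.*

*Proof.* Joint continuity of the products makes $J$ closed, so it is an ideal by Lemma 3(a).

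For $a,b\in J$, the maps $\delta L(a,b)$ and $\delta Q(a,b)$ are continuous by (3). Thus $(a,b,c)\mapsto\delta\{a,b,c\}$ is additive and continuous in each variable on $J\times J\times J$. It is therefore trilinear. By uniform boundedness it has finite norm $C$. For $a=c^3$ with $c\in J$ we get
$$\|\delta a\|\le C\|c\|^3=C\|a\|.$$
So $\delta|_J$ is continuous.

Now suppose $\delta$ is continuous on a closed ideal $I$, and let $a\in I$ and $z\in E$. The operators $L(a,z)$, $L(z,a)$ and $Q(a,z)$ map $E$ continuously into $I$. By (3) they annihilate $S$, so $a\in J$. ∎

## 5. Proofs of the main theorems

**Proof of Theorem A.** Part (a) is Lemma 7.

(b) Since $\delta$ is linear and $J$ is closed,
$$\delta\text{ is continuous on }J+N\text{ for every finite-dimensional subspace }N\subset E.\tag{6}$$
By Proposition 6 and (F3), $E/J=F_1\oplus\dots\oplus F_m$, where each summand is nonzero and is either finite-dimensional or thin. If some $F_k$ were finite-dimensional, then by (6) $\delta$ would be continuous on its preimage in $E$. This contradicts the maximality of $J$.

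(c) From (6) and (3) we obtain
$$\text{if }T\in\mathcal A\text{ has finite rank on }E/J,\text{ then }TS=0.\tag{7}$$
Let $V_1,\dots,V_q$ be all the point modules of $F_1,\dots,F_m$, regarded as $E$-modules. Let $\mathcal N\subset\mathcal A$ be the annihilator of $V_1\oplus\dots\oplus V_q$. We claim that $\mathcal NS=0$.

Let $T\in\mathcal N$. It is a polynomial in symbols $L(a_i,a_j)$ and $Q(a_i,a_j)$, for finitely many elements $a_1,\dots,a_r\in E$. Fix $k$. Apply Lemma 1(b) to the images of the $a_j$ in $F_k$, obtaining a finite-dimensional subspace $N_k\subset F_k$.

Let $d$ be a derivation from $F_k$ into one of its point modules that vanishes on those images. Then $d$ commutes with every $L(a_i,a_j)$ and $Q(a_i,a_j)$. Hence $dT=Td=0$. By the defining property of $N_k$, we conclude that $T(F_k)\subset N_k$.

Thus $T$ has finite rank on $E/J$, and (7) proves the claim.

So $S$ is a module over $\mathcal B=\mathcal A/\mathcal N$. Evaluation at bases of the $V_i$ embeds $\mathcal B$, as a left module, in a finite direct sum of copies of the simple modules $V_i$. Submodules and quotients of a direct sum of copies of the $V_i$ are again such direct sums. Since $S$ is a quotient of a free $\mathcal B$-module, (c) follows. ∎

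The proof used only that $\delta$ is linear and intertwining. So Theorem A also holds for module homomorphisms $E\to X$. It holds as well for the generalized derivations of [GP], which satisfy the derivation identity up to a bounded trilinear map.

**Proof of Theorem B.** (a) If $\delta$ is discontinuous, then $S\ne0$, and $S$ contains a point module by Theorem A(c).

Conversely, let $V\subset X$ be a point module arising from $\pi:E\to F$. Let $d:F\to V$ be the discontinuous derivation of Lemma 1(a). Then $d\pi:E\to X$ is a derivation. It is discontinuous because $\pi$ is open and $V$ is finite-dimensional.

(b) The equivalence of 1 and 2 follows from (a) and Lemma 1(a). The equivalence of 2 and 3 follows from (F3). ∎

For complex $E$, Theorem B(b) remains true if only the complex modules of [PR] are allowed. Indeed, closed real ideals are complex subspaces, because $ic^3=\{ic,c,c\}$. So a thin quotient is complex-linearly isomorphic to a complex thin factor. Its point module, with scalars conjugated, is a complex module in the sense of [PR].

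## 6. Consequences

### The exact scope of the Peralta–Russo criterion

Call a real thin factor of type S *definite* if $H_+=0$ or $H_-=0$.

**Corollary 8.** *For a real or complex JB\*-triple $E$, the following are equivalent.*

1. *No quotient of $E$ is a definite thin factor.*
2. *A derivation from $E$ into a Banach triple module is continuous whenever $\{a,a,S\}=0$ for all $a\in\operatorname{Ann}S$.*
3. *Criterion (PR) holds for every derivation from $E$ into a Banach triple module.*

*These conditions hold whenever $E$ is complex.*

*Proof.* 1⇒2. Suppose $\delta$ is discontinuous, so that $m\ge1$ in Theorem A. There is a nonzero $e\in F_1$ such that $Q(e)$ has finite rank. In type I, any nonzero $e$ will do. In type S, take $e\ne0$ with $\langle e,\bar e\rangle=0$, which is possible because $F_1$ is not definite.

Lift $e\in E/J$ to $a\in E$. By (7), $a\in\operatorname{Ann}S$. If also $\{a,a,S\}=0$, then Lemma 3(b) gives $e^3=0$, a contradiction.

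2⇒3 is immediate.

3⇒1. Suppose $\pi:E\to F$ is a quotient map with $F$ definite. The discontinuous derivation $d\pi:E\to V=\mathbb R$ has $S=V$, and
$$Q(a)v=-\langle\pi a,\pi a\rangle v.$$
So $\operatorname{Ann}S=\ker\pi$. This is a linear subspace acting trivially on $S$, so (PR) fails.

Finally, let $e$ be a unit vector in a definite factor. The $+1$ eigenspace of $Q(e)$ is one-dimensional, and the $-1$ eigenspace is infinite-dimensional. In a complex triple, multiplication by $i$ interchanges these eigenspaces. So a quotient of a complex triple is never definite. ∎

### Jordan derivations

Let $A$ be a JB-algebra. Suppose $\pi$ is a homomorphism of $A$ onto an infinite-dimensional spin factor $\mathbb R1\oplus H$. Write $\pi(a)=\tau(a)1+h_a$ with $h_a\in H$. We call the functional $\tau$ a *spin trace* of $A$.

**Corollary 9.** *Let $X$ be a Banach Jordan $A$-module. There is a discontinuous Jordan derivation $A\to X$ if and only if there are a spin trace $\tau$ and a nonzero $x\in X$ with*
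$$a\circ x=\tau(a)x\qquad(a\in A).$$
*Consequently, all Jordan derivations from a JB-algebra or a JB\*-algebra into Banach Jordan modules are continuous if and only if the algebra has no infinite-dimensional spin factor quotient.*

*Proof.* Given $\tau$ and $x$, choose a discontinuous linear functional $f$ on $H$. Since $h_{a\circ b}=\tau(a)h_b+\tau(b)h_a$, the map $a\mapsto f(h_a)x$ is a discontinuous Jordan derivation, as in [HN].

Conversely, let $\delta$ be a discontinuous Jordan derivation. It is a triple derivation for the product
$$\{a,b,c\}=(a\circ b)\circ c+(c\circ b)\circ a-(a\circ c)\circ b$$
on $A\oplus X$. Theorem A gives $A/J=F_1\oplus\dots\oplus F_m$ with $m\ge1$.

Closed triple ideals of a JB-algebra are algebra ideals, since $\{a,u_\lambda,b\}\to a\circ b$ for an approximate unit $(u_\lambda)$. So $F_1$ is a simple reflexive JB-algebra. It is therefore a JBW-factor with no infinite orthogonal family of nonzero projections, hence of type $\mathrm I_n$ with $n$ finite. Being infinite-dimensional, it is a spin factor [HS, 5.3.8 and 6.1.8]. Let $\tau$ be the associated spin trace.

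Let $p\in A$ lift the unit of $F_1\subset A/J$, and let $P_a$ denote multiplication by $a$ on $A\oplus X$. Each $\delta P_a-P_a\delta$ is bounded. By Lemma 2, the equivalence (3) therefore holds for polynomials in the operators $P_a$.

The operator $(P_a-\tau(a))P_p$ has rank at most two on $A/J$. By (6), it annihilates $S$.

Also $P_pS\ne0$. Otherwise $\delta P_p$ would be continuous. Since $1-P_p$ maps the preimage of $F_1$ into $J$, the map $\delta$ would then be continuous on that preimage, contrary to Theorem A(a). Any nonzero $x\in P_pS$ now has the required property.

For the last assertion, note that every spin trace makes $\mathbb R$ a Banach Jordan module. The JB\*-algebra case follows by restricting to the self-adjoint part in one direction and complexifying in the other. ∎

### Additive derivations and homomorphisms

The following statements have associative antecedents in [JS] and [S].

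**Corollary 10.** *Let $E$ be a real or complex JB\*-triple.*

*(a) Every additive map from $E$ into a Banach triple module that satisfies the derivation identity is continuous if and only if $E$ has no nonzero reflexive quotient.*

*(b) Suppose $E$ has no nonzero reflexive quotient and $L(e,e)$ is invertible for some $e\in E$. Then every triple homomorphism from $E$ into a Jordan–Banach triple is continuous.*

*Proof.* (a) Such a map is intertwining. If $E$ has no nonzero reflexive quotient, Proposition 6 and Lemma 7 show that $J=E$ and that the map is continuous.

For the converse, Theorem B handles an infinite-dimensional reflexive quotient. If $E$ has a nonzero finite-dimensional quotient, there is a nonzero continuous homomorphism $\rho$ from $E$ into a finite-dimensional complex Cartan factor $C$. Regard $C$ as an $E$-module through $\rho$.

The standard matrix, spin and octonion models show that $C$ has a real basis $(e_j)$ with rational structure constants. Let $\partial$ be a nonzero derivation of the field $\mathbb R$, and put
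$$d\Big(\sum\lambda_je_j\Big)=\sum\partial(\lambda_j)e_j .$$
Then $d\rho$ is additive and satisfies the derivation identity. Moreover,
$$d\rho(\lambda a)=\lambda\,d\rho(a)+\partial(\lambda)\rho(a).$$
So $d\rho$ is not linear, and hence is not continuous.

(b) A homomorphism $\theta:E\to X$ makes $X$ an $E$-module on which all $L(a,b)$ and $Q(a,b)$ are bounded. The map $\theta$ commutes with these operators, so it is intertwining. By Proposition 6, $J$ is dense in $E$.

Choose $x\in J$ so close to $e$ that $L(x,e)$ is invertible on $E$. By (3), $\theta L(x,e)$ is continuous. Hence so is $\theta$. ∎

### Examples

1. *Real and complex C\*-algebras satisfy the conditions of Theorem B(b).* Closed triple ideals of a C\*-algebra are two-sided ideals, and reflexive C\*-algebras are finite-dimensional. The real case follows by complexification. This recovers the C\*-algebra theorem of [PR] without Cuntz's theorem.

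2. *Every finitely generated JB\*-triple satisfies them.* The spaces $N$ in the proof of Lemma 1(b) are finite-dimensional subtriples containing the given elements. So no thin factor is finitely generated.

3. *The conditions do not pass to biduals.* The $c_0$-sum of the rank-one factors $\ell_2^n$, $n\ge1$, satisfies them, because its quotients are $c_0$-sums of subfamilies. Its bidual is the $\ell_\infty$-sum. This has an infinite-dimensional Hilbert space, an ultraproduct of the $\ell_2^n$, as a quotient.

4. *For arbitrary $E$, every derivation into a Banach triple module with no nonzero finite-dimensional submodule is continuous.* This follows from Theorem B(a).
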